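\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\RP}{\mathrm{RP}_{\mathrm{internal}}}

\begin{document}

\title[Determinacy of filtration games]{A Direct Proof of the Determinacy of Filtration Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved that $\RP$, a consequence of Martin's Maximum, implies the determinacy of the $\cC$-Filtration Game of length $\omega_1$ whenever $\cC$ is a quotient-hereditary collection of countably presented modules over a ring of size at most $\aleph_1$. We give a short, forcing-free proof that works over rings of any size. Either Player 1 wins by reading off a fixed list of elements, or Player 2 wins by staying inside a fixed club. We also treat the Free Filtration Game over an arbitrary hereditary ring, and show that Fleissner's Axiom R can replace $\RP$.
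\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Unlike open games of length $\omega$, open games of length $\omega_1$ can be undetermined. Mekler--Shelah--V\"a\"an\"anen~\cite{MSV} showed that under $\square_{\omega_1}$ this happens for an Ehrenfeucht--Fra\"iss\'e game between two abelian groups, one of which is free. They also showed, relative to a supercompact cardinal, that it is consistent for all such games to be determined. Cox~\cite{Cox} derived the latter conclusion from the reflection principle $\RP$ of Fuchino--Usuba~\cite{FU}, which follows from Martin's Maximum. His tool was the \textbf{$\boldsymbol{\cC}$-Filtration Game} on a module $M$, in which Player 2 builds a chain with $\cC$-filtered factors while covering the countable sets named by Player 1. Definitions are in Sections \ref{sec_Prelims} and \ref{sec_Games}, and all games below have length $\omega_1$.

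\begin{theorem}[Cox~\cite{Cox}, Theorem 1.2]\label{thm_Cox}
Suppose $\RP$ holds and $|R| \le \aleph_1$. The $\cC$-Filtration Game is determined on every $R$-module in each of the following cases:
\begin{enumerate}
\item $\cC$ is quotient-hereditary and consists of countably presented modules;
\item $R$ is hereditary, and $\cC$ is either the class of countably generated projective modules or $\{R\}$.
\end{enumerate}
\end{theorem}

The games in case (2) are called the \textbf{Projective} and \textbf{Free Filtration Games}, respectively. We prove the following two theorems, which together contain Theorem \ref{thm_Cox} and put no bound on $|R|$.

\begin{theorem}\label{thm_Main}
Assume $\RP$. Let $\cC$ be a quotient-hereditary collection of countably presented modules over any ring, and let $M$ be a module. If all $\aleph_1$-generated submodules of $M$ are $\cC$-filtered, then Player 2 has a winning strategy in the $\cC$-Filtration Game on $M$. Otherwise Player 1 has one.
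\end{theorem}

\begin{theorem}\label{thm_Hered}
Assume $\RP$. Over any hereditary ring, the Projective and Free Filtration Games are determined on every module.
\end{theorem}

The proof in \cite{Cox} goes through forcing.\footnote{References to \cite{Cox}, including the numbering, are to the arXiv version.} It shows that Player 2 wins exactly on the modules that become $\cC$-filtered in a $\sigma$-closed extension (Lemma 4.4 there). It characterizes those modules by two nested quantifiers of Stationary Logic, using the Hill Lemma and preservation of stationary sets (Corollaries 3.2 and 3.9). It then reflects that characterization to a small submodule (Theorem 5.2), and transfers a strategy from the submodule up to $M$ (Lemma 4.10).

Our simplification is to use the hypothesis on $\cC$ at the start, instead of at the last step. It says precisely that submodules of $\cC$-filtered modules are $\cC$-filtered. This has two consequences:
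\begin{enumerate}
\item We can work with countable sets $Z$ such that \emph{every} countably generated submodule of $M/\gen{Z}$ is $\cC$-filtered. We call these sets \emph{safe}. Failure of safety is witnessed by one countable set, so the inner club quantifier disappears.
\item Both strategies can be written down at once, on $M$ itself (Lemma \ref{lem_Strategies}). No forcing, absoluteness, or transfer of strategies is needed.
\end{enumerate}
What remains for Theorem \ref{thm_Main} is one algebraic lemma, proved here in full, and a one-paragraph application of reflection.

Several ingredients are inherited. The case division according to the $\aleph_1$-generated submodules is that of \cite{MSV} and \cite{Cox}. The use of internality to bring a witness into the reflecting model comes from \cite[Theorem 5.2]{Cox}.\footnote{That compactness theorem also covers collections that are not quotient-hereditary. We neither use nor reprove it.} The algebraic lemma is a fragment of the Hill Lemma. For abelian groups, safety is the classical notion of $\aleph_1$-purity (see \cite{EM}).

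The Free Filtration Game needs a short additional argument. It is presented in \cite{Cox} as an instance of the quotient-hereditary case, but $\{R\}$ need not be quotient-hereditary when $R$ is hereditary. For example, if $R = k \times k$ with $k$ a field, the submodule $k \times 0$ of $R$ is not free. We handle this case with Eilenberg's swindle.

Section \ref{sec_Prelims} fixes terminology, and Section \ref{sec_Quot} proves the algebraic lemma. Section \ref{sec_Games} describes the game and the two strategies. Section \ref{sec_Det} proves Theorems \ref{thm_Main} and \ref{thm_Hered}. Section \ref{sec_Conclusion}, which is not needed for those proofs, replaces $\RP$ by Axiom R.

\section{Preliminaries}\label{sec_Prelims}

Modules are left modules over a unital ring $R$, and $\gen{X}$ is the submodule generated by $X$. Finite sets count as countable, and ``$\aleph_1$-generated'' means generated by at most $\aleph_1$ elements. The ring is \textbf{hereditary} if its class of projective modules is closed under submodules.

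\begin{fact}\label{fact_Schanuel}
If $B$ is countably generated and $B/K$ is countably presented, then $K$ is countably generated.
\end{fact}
\begin{proof}
Map a free module $F$ of countable rank onto $B$, and let $L$ be the preimage of $K$. Then $F/L \simeq F'/L'$ for some free $F'$ of countable rank and some countably generated $L'$. Schanuel's Lemma (see \cite{Lam}) gives $L \oplus F' \simeq L' \oplus F$. So $L$ and its image $K$ are countably generated.
\end{proof}

\subsection{Filtrations}

A module $N$ is \textbf{$\boldsymbol{\cC}$-filtered} if there is an increasing chain of submodules $(N_\xi)_{\xi \le \eta}$, continuous at limits, such that $N_0 = 0$, $N_\eta = N$, and each nonzero factor $N_{\xi+1}/N_\xi$ is isomorphic to a member of $\cC$. It is enough that each factor be $\cC$-filtered, since the chain can then be refined.

Following \cite{Cox}, $\cC$ is \textbf{quotient-hereditary} if, for all $A \subseteq B$ with $A$ and $B/A$ both $\cC$-filtered, and all submodules $U \subseteq B$, both $U \cap A$ and $U/(U \cap A)$ are $\cC$-filtered. Taking $A = 0$ gives:
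\begin{equation}\label{eq_H}
\text{Submodules of $\cC$-filtered modules are $\cC$-filtered.} \tag{H}
\end{equation}
Conversely, \eqref{eq_H} implies that $\cC$ is quotient-hereditary, because $U \cap A \subseteq A$ and $U/(U \cap A)$ embeds in $B/A$.

\subsection{Stationary sets}

We write $[X]^\omega$ for the set of countable subsets of $X$. A subset of $[X]^\omega$ is a \textbf{club} if it is $\subseteq$-cofinal and closed under unions of nonempty countable chains. It is \textbf{stationary} if it meets every club. Below, $\theta$ is always a sufficiently large regular cardinal. We use two standard properties of elementary submodels (see \cite{Jech}).

\begin{fact}\label{fact_Elem}
Every countable element of an elementary submodel of $(H_\theta,\in)$ is a subset of that submodel. If $S \subseteq [X]^\omega$ is stationary, then any finitely many elements of $H_\theta$ belong to some countable $Y \prec (H_\theta,\in)$ with $Y \cap X \in S$.
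\end{fact}

\begin{definition}[\cite{FU}; see \cite{Cox}, Definition 5.1]
$\RP$ is the following statement. Let $X$ be uncountable, let $S \subseteq [X]^\omega$ be stationary, and let $\mathfrak{A}$ expand $(H_\theta,\in,X,S)$ in a countable language. Then some $W \prec \mathfrak{A}$ with $|W| = \omega_1 \subseteq W$ has the property that
\[
S \cap W \cap [W \cap X]^\omega \text{ is stationary in } [W \cap X]^\omega.
\]
\end{definition}

\section{Stationary sets and filtered quotients}\label{sec_Quot}

The next lemma is the only place where countable presentation matters. Its proof is the ``closed sets of indices'' computation from the proof of the Hill Lemma (\cite{Hill}, \cite[Theorem 7.10]{GT}, \cite[Section 2]{Stovicek}). Related statements appear in \cite[Lemma 3.1]{Cox} and, in terms of elementary submodels, in \cite[Theorem 1.1]{CoxMax}.

\begin{lemma}\label{lem_Quot}
Let $\cC$ consist of countably presented modules, let $N = \gen{X}$ be $\cC$-filtered, and let $S \subseteq [X]^\omega$ be stationary. Then $N/\gen{Z}$ is $\cC$-filtered for some $Z \in S$.
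\end{lemma}

\begin{proof}
Let $(N_\xi)_{\xi \le \eta}$ witness that $N$ is $\cC$-filtered. Choose countably generated submodules $B_\xi$ with $N_{\xi+1} = N_\xi + B_\xi$. Each $B_\xi \cap N_\xi$ is countably generated, by Fact \ref{fact_Schanuel}. For $t \subseteq \eta$ write $B(t) = \sum_{\xi \in t} B_\xi$, so that $N_\xi = B(\xi)$.

Take a countable $Y \prec (H_\theta,\in)$ having $R$, $N$, $X$ and both sequences as elements, such that $Z := Y \cap X \in S$. Put $K = \gen{Z}$ and $T = Y \cap \eta$. Then
\begin{equation}\label{eq_Closed}
K = B(T), \qquad \text{and} \qquad B_\nu \cap N_\nu \subseteq B(T \cap \nu) \ \text{ for all } \nu \in T.
\end{equation}
Indeed, each $z \in X$ lies in $B(t)$ for a finite $t \subseteq \eta$; each $B_\nu$ is contained in $\gen{u}$ for a countable $u \subseteq X$; and each $B_\nu \cap N_\nu$ is contained in $B(s)$ for a countable $s \subseteq \nu$. For $z, \nu \in Y$, the sets $t,u,s$ can be chosen in $Y$, and are then subsets of $Y$.

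It suffices to check the factors of the continuous chain $(N_\xi + K)_{\xi \le \eta}$, which runs from $K$ to $N$. If $\xi \in T$, then $B_\xi \subseteq K$ and the $\xi$-th factor is zero.

Suppose $\xi \notin T$. We show that $K \cap N_{\xi+1} \subseteq N_\xi$. Given a nonzero $x \in K \cap N_{\xi+1}$, write $x = b_1 + \dots + b_n$ with $b_j \in B_{\nu_j}$, where $\nu_1 < \dots < \nu_n$ are in $T$ and $\nu := \nu_n$ is as small as possible. If $\nu > \xi$, then
\[
b_n = x - (b_1 + \dots + b_{n-1}) \in B_\nu \cap N_\nu \subseteq B(T \cap \nu)
\]
by \eqref{eq_Closed}, contradicting minimality. Since $\xi \notin T$, we get $\nu < \xi$, and so $x \in N_\xi$. Hence the $\xi$-th factor is
\[
\frac{N_{\xi+1} + K}{N_\xi + K} \simeq \frac{N_{\xi+1}}{N_\xi + (K \cap N_{\xi+1})} = \frac{N_{\xi+1}}{N_\xi}. \qedhere
\]
\end{proof}

\section{Filtration Games}\label{sec_Games}

\begin{definition}[\cite{Cox}, Definition 4.1]
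The \textbf{$\boldsymbol{\cC}$-Filtration Game} on $M$ has rounds $i < \omega_1$. In round $i$, Player 1 chooses $X_i \in [M]^\omega$, and then Player 2 chooses $Z_i \in [M]^\omega$. Writing $A_i = \gen{\bigcup_{k<i} Z_k}$, her move is legal if
\[
X_i \cup A_i \subseteq \gen{Z_i} \quad \text{and} \quad \gen{Z_i}/A_i \text{ is $\cC$-filtered.}
\]
She wins if she moves legally in every round, and loses otherwise.
\end{definition}

In a legal run, $(A_i)$ is a continuous chain with $A_0 = 0$ and $A_{i+1} = \gen{Z_i}$.

\begin{definition}
A set $Z \in [M]^\omega$ is \textbf{safe} if $\gen{Z \cup X}/\gen{Z}$ is $\cC$-filtered for every $X \in [M]^\omega$. An $X$ for which this fails is a \textbf{witness} against $Z$. A \textbf{safe club} is a club in $[M]^\omega$ that consists of safe sets and has $\emptyset$ as an element.
\end{definition}

\begin{lemma}\label{lem_Strategies}
Assume \eqref{eq_H}, and consider the $\cC$-Filtration Game on $M$.
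\begin{enumerate}
\item If some $\aleph_1$-generated submodule $N$ of $M$ is not $\cC$-filtered, then Player 1 has a winning strategy.
\item If there is a safe club $D$, then Player 2 has a winning strategy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Player 1 lists generators of $N$, one per round. If Player 2 survived, $\bigcup_{i<\omega_1} A_i$ would be a $\cC$-filtered module containing $N$, contrary to \eqref{eq_H}.

(2) In round $i$, Player 2 chooses any $Z_i \in D$ containing $X_i \cup \bigcup_{k<i} Z_k$. Her earlier moves form a countable, possibly empty, chain in $D$. Their union is therefore in $D$, hence safe, so the move is legal.
\end{proof}

\section{Determinacy of filtration games}\label{sec_Det}

\subsection{Proof of Theorem \ref{thm_Main}}

By Lemma \ref{lem_Strategies}, only the following remains to be shown.

\begin{theorem}\label{thm_SafeClub}
Assume $\RP$. Let $\cC$ be a collection of countably presented modules satisfying \eqref{eq_H}. If all $\aleph_1$-generated submodules of $M$ are $\cC$-filtered, then there is a safe club in $[M]^\omega$.
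\end{theorem}

\begin{proof}
The empty set is safe by hypothesis, and adding it to a club gives a club. So it suffices to show that the set $S$ of unsafe sets is nonstationary. If $M$ is countable, the club $\{M\}$ misses $S$.

Suppose that $M$ is uncountable and $S$ is stationary. Choose a witness $w(Z)$ against each $Z \in S$. By $\RP$, there is a $W \prec (H_\theta,\in)$ of size $\aleph_1$, with $M, w \in W$, such that $S \cap W \cap [W \cap M]^\omega$ is stationary in $[W \cap M]^\omega$. The module $N = \gen{W \cap M}$ is $\cC$-filtered by hypothesis. So Lemma \ref{lem_Quot} gives a $Z \in S \cap W \cap [W \cap M]^\omega$ such that $N/\gen{Z}$ is $\cC$-filtered. But $w(Z)$ is a countable element of $W$, and hence a subset of $W \cap M$. Thus $\gen{Z \cup w(Z)}/\gen{Z}$ is a submodule of $N/\gen{Z}$ that is not $\cC$-filtered, contradicting \eqref{eq_H}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Hered}}

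Let $R$ be hereditary, and let $\cP$ be the class of countably generated projective modules. A continuous chain that starts at $0$ and has projective factors splits at every step, so its union is isomorphic to the direct sum of its factors. Hence ``$\{R\}$-filtered'' means ``free''. By Kaplansky's theorem~\cite{Kaplansky} that every projective module is a direct sum of countably generated ones, ``$\cP$-filtered'' likewise means ``projective''. So $\cP$ satisfies \eqref{eq_H}. Its members are direct summands of $R^{(\omega)}$, and thus countably presented. Theorem \ref{thm_Main} therefore settles the Projective Filtration Game.

Now suppose Player 1 has no winning strategy in the Free Filtration Game on $M$. We find one for Player 2. If $M$ is countably generated, then it is free, since otherwise Player 1 would win by opening with a generating set. Player 2 then wins by playing a countable generating set in every round. So assume $M$ is not countably generated.

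Every $\aleph_1$-generated submodule of $M$ lies in a free submodule, since otherwise Player 1 would win by listing its generators. All such submodules are therefore projective. Theorem \ref{thm_SafeClub} gives a safe club $D$, where safety refers to $\cP$ for the rest of the proof.

\begin{claim}
Each $Z \in D$ is contained in some $Z^+ \in D$ such that $\gen{Z^+}/\gen{Z}$ has a direct summand isomorphic to $R$.
\end{claim}

\begin{proof}
Let Player 1 play $Z$ in round $0$, an element outside $A_1$ in round $1$, and a witness against $Z_1$ in round $2$ if there is one. In all other situations he plays $\emptyset$. This strategy is not winning, so fix a run in which Player 2 survives it. Then $\gen{Z} \subseteq A_1$, and $A_2/A_1$ is free and nonzero. Moreover $Z_1$ is safe: the module $\gen{Z_1 \cup X_2}/\gen{Z_1}$ lies in the free module $A_3/A_2$, so it is projective, and $X_2$ cannot have been a witness.

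Choose $Z^+ \in D$ containing $Z \cup Z_1$. Since $Z_1$ is safe, $\gen{Z^+}/A_2$ is projective, so $A_2/A_1$ is a direct summand of $\gen{Z^+}/A_1$. This yields surjections
\[
\gen{Z^+}/\gen{Z} \longrightarrow \gen{Z^+}/A_1 \longrightarrow A_2/A_1 \longrightarrow R,
\]
whose composite splits.
\end{proof}

Player 2 again plays an increasing chain in $D$. In round $i$, let $U = \bigcup_{k<i} Z_k \in D$. She chooses $U_0 \in D$ containing $U \cup X_i$, sets $U_{n+1} = U_n^+$, and plays $Z_i = \bigcup_{n<\omega} U_n \in D$. By safety, the chain
\[
A_i = \gen{U} \subseteq \gen{U_0} \subseteq \gen{U_1} \subseteq \cdots
\]
has factors in $\cP$, and $\gen{Z_i}/A_i$ is isomorphic to their direct sum. By the Claim, this sum has the form $P \oplus R^{(\omega)}$ with $P \in \cP$. Choose $Q$ with $P \oplus Q \simeq R^{(\omega)}$. Eilenberg's swindle gives
\[
P \oplus R^{(\omega)} \simeq P \oplus (P \oplus Q)^{(\omega)} \simeq (P \oplus Q)^{(\omega)} \simeq R^{(\omega)}.
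\]
So $\gen{Z_i}/A_i$ is free, and her move is legal. \qed

\section{Concluding remarks}\label{sec_Conclusion}

Fleissner's \textbf{Axiom R}~\cite{Fleissner} is the following statement. Let $E$ be uncountable and $S \subseteq [E]^\omega$ stationary. Let $\mathcal{T}$ be a cofinal family of $\aleph_1$-sized subsets of $E$ that is closed under unions of increasing $\omega_1$-chains. Then $S \cap [X]^\omega$ is stationary in $[X]^\omega$ for some $X \in \mathcal{T}$. This axiom follows from $\RP$ and implies the Weak Reflection Principle, WRP (see \cite{FU} and \cite[Section 6]{Cox}).

A few more lines show that Axiom R suffices for our purposes. An analogous consequence of Axiom R is known for openly generated Boolean algebras; see Fuchino--Rinot~\cite{FR}.

\begin{theorem}
Theorems \ref{thm_Main}, \ref{thm_Hered} and \ref{thm_SafeClub} hold with Axiom R in place of $\RP$.
\end{theorem}

\begin{proof}
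Reflection was used only in Theorem \ref{thm_SafeClub}. Keep its hypotheses, let $S$ and $w$ be as in its proof, and suppose that $M$ is uncountable and $S$ is stationary.

First, the safe sets are cofinal in $[M]^\omega$. If some $Z_0$ had no safe superset, we could build a continuous chain $(Z_i)_{i<\omega_1}$ with $Z_{i+1} = Z_i \cup w(Z_i)$. Let $X$ be its union. The $Z_i$ form a club in $[X]^\omega$, so by Lemma \ref{lem_Quot} some $\gen{X}/\gen{Z_i}$ is $\cC$-filtered. Since $w(Z_i) \subseteq X$, this contradicts \eqref{eq_H}.

Let $\mathcal{T}$ consist of the $X \subseteq M$ of size $\aleph_1$ such that the safe sets contained in $X$ are cofinal in $[X]^\omega$. This family is closed under unions of increasing $\omega_1$-chains. It is cofinal because any $\aleph_1$ elements of $M$ can be covered by an increasing $\omega_1$-chain of safe sets. Axiom R and Lemma \ref{lem_Quot} give an $X \in \mathcal{T}$ and a $Z \in S \cap [X]^\omega$ such that $\gen{X}/\gen{Z}$ is $\cC$-filtered.

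Choose a safe $Z'$ with $Z \subseteq Z' \subseteq X$. Then $\gen{Z'}/\gen{Z}$ is $\cC$-filtered by \eqref{eq_H}, and $\gen{Z' \cup w(Z)}/\gen{Z'}$ is $\cC$-filtered by safety. Hence so is $\gen{Z' \cup w(Z)}/\gen{Z}$, and so is its submodule $\gen{Z \cup w(Z)}/\gen{Z}$. This contradicts the choice of $w(Z)$.
\end{proof}

WRP does not appear to give enough control over the reflecting set to supply the safe set $Z'$. We therefore leave open the following instance of \cite[Question 6.2]{Cox}.

\begin{question}
Does WRP suffice for Theorem \ref{thm_Main}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Cox} S.~Cox, \emph{Filtration games and potentially projective modules}, Fund. Math. \textbf{260} (2023), 199--232; arXiv:2010.00184.

\bibitem{CoxMax} S.~Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2012.11084.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised ed., North-Holland, 2002.

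\bibitem{Fleissner} W.~G. Fleissner, \emph{Left separated spaces with point-countable bases}, Trans. Amer. Math. Soc. \textbf{294} (1986), 665--677.

\bibitem{FR} S.~Fuchino and A.~Rinot, \emph{Openly generated Boolean algebras and the Fodor-type reflection principle}, Fund. Math. \textbf{212} (2011), 261--283.

\bibitem{FU} S.~Fuchino and T.~Usuba, \emph{A reflection principle formulated in terms of games}, RIMS K\^oky\^uroku \textbf{1895} (2014).

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, 2012.

\bibitem{Hill} P.~Hill, \emph{The third axiom of countability for abelian groups}, Proc. Amer. Math. Soc. \textbf{82} (1981), 347--350.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

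\bibitem{Lam} T.~Y. Lam, \emph{Lectures on Modules and Rings}, Springer, 1999.

\bibitem{MSV} A.~Mekler, S.~Shelah and J.~V\"a\"an\"anen, \emph{The Ehrenfeucht--Fra\"iss\'e-game of length $\omega_1$}, Trans. Amer. Math. Soc. \textbf{339} (1993), 567--580.

\bibitem{Stovicek} J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. \textbf{25} (2013); arXiv:1005.3251.

\end{thebibliography}

\end{document}
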